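\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\textup{Cat-PCG}}
\newcommand{\Sum}{\operatorname{Sum}}

\begin{document}

\title{\Large Recognizing pairwise compatibility graphs of\\ unweighted caterpillars is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a \cat{} if its vertices are the leaves of an unweighted caterpillar, and two of them are adjacent exactly when their distance in the caterpillar lies in some interval. Equivalently, it is an annulus graph on the line: its vertices can be mapped to real numbers so that the edges are the pairs whose distance lies in an interval $[a,b]$. Antony, Lafond, Monti and Sinaimeri showed that these graphs can be recognized in polynomial time when the interval is fixed, and asked whether the whole class can. We prove that the problem is NP-complete, even on planar bipartite graphs of maximum degree four. When the integer interval $[a,b]$ is given, we show that the problem is W[1]-hard in the parameter $b$, and that it cannot be solved in time $f(b)n^{o(b)}$ unless the Exponential Time Hypothesis fails. This exponent is tight up to a constant factor.

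The proof rests on two properties shared by all representations. The inner rows of a grid are placed monotonically on the line, and a long induced even cycle takes as many steps to the left as to the right. Together, they let us express constraints modulo a prime without any control over the interval.
\end{abstract}

\section{Introduction}

Pairwise compatibility graphs were introduced by Kearney, Munro and Phillips~\cite{KMP} to sample species from a phylogeny under constraints on their evolutionary distances. A graph $G$ is a \emph{pairwise compatibility graph} (PCG) if there are an edge-weighted tree $T$ with leaf set $V(G)$ and an interval $I$ such that distinct vertices are adjacent exactly when their distance in $T$ belongs to $I$. The tree $T$ is called a \emph{witness}. Much of the work on these graphs asks what happens when the witness is required to be simple~\cite{CS}.

Antony, Lafond, Monti and Sinaimeri~\cite{ALMS} recently studied the class \cat{}, in which the witness is a caterpillar and every edge has weight one. The distance between two leaves then depends only on where they are attached to the spine. As a result, $G$ is a \cat{} if and only if there are numbers $0\le a\le b$ and a map $p$ from $V(G)$ to the line such that, for distinct $u$ and $v$,
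\[
uv\in E(G)\quad\Longleftrightarrow\quad a\le |p(u)-p(v)|\le b .
\]
The case $a=0$ gives the unit interval graphs. With $a>0$ one also obtains all cycles and all two-dimensional grids. The class nevertheless remains quite restricted: its graphs have twin-width at most $10$, and it excludes the cube and a tree on eleven vertices~\cite{ALMS}.

For fixed integers $a$ and $b$, the existence of an integer-valued map $p$ can be decided in polynomial time~\cite{ALMS}. The first open problem of that paper asks whether the class \cat{} itself can be recognized in polynomial time. We show that it cannot, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Related work}

The closest classes whose complexity is known are easy to recognize. Unit interval graphs are a classical example. The PCGs witnessed by a weighted star are recognizable in polynomial time~\cite{XN}, and even in linear time~\cite{KOOU}. They are defined by the condition displayed above, with the difference of the two labels replaced by their sum.

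At the other extreme, Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN} proved that recognizing arbitrary PCGs is NP-complete. There, both the shape of the witness and its weights are free, and the result does not determine the complexity of our subclass. Graphs defined by the same two-threshold condition on points of $\mathbb{R}^d$ are known as \emph{annulus graphs}~\cite{LM}, and \cat{} is the case $d=1$.

Our reduction draws on two older ideas. Saxe~\cite{Saxe79} showed that it is strongly NP-hard to place a graph on the line with prescribed edge lengths, the difficulty being to choose a direction for each edge. Heath and Rosenberg~\cite{HR} used rigid pieces, which they called rods, to prove that recognizing graphs with a one-queue layout is NP-complete. In our setting no length is prescribed and non-edges impose constraints too, so both rigidity and realizability have to be established anew.

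\subsection{Our contributions}

We show that recognizing \cat{} is NP-complete (Theorem~\ref{thm:np}). In fact, the reduction produces connected planar bipartite graphs of maximum degree four that are either induced subgraphs of the square grid, or have no representation for any interval. Hence every class that lies between the induced subgraphs of the grid and \cat{} is NP-hard to recognize.

We also determine how the problem depends on a prescribed integer interval $[a,b]$. It is W[1]-hard in the parameter $b$, even when $b=a+1$. Under the Exponential Time Hypothesis (ETH), it has no algorithm running in time $f(b)n^{o(b)}$ (Theorem~\ref{thm:w1}). Thus the polynomial-time result of~\cite{ALMS} cannot be improved to a fixed-parameter algorithm, unless $\mathrm{FPT}=\mathrm{W}[1]$. A standard dynamic program achieves an exponent linear in $b$ (Proposition~\ref{prop:xp}).

\subsection{Overview of our reduction}

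Given a representation $p$, direct each edge towards its end with the larger label. Since $a$ and $b$ are unknown, the lengths of the edges tell us little, and we argue only with their directions. The reduction has three ingredients.

\paragraph{Rods.} The middle row of a grid with five rows must be directed the same way throughout, except near its ends. Such a grid behaves as a rod that points either left or right.

\paragraph{Heights.} In an induced bipartite subgraph with no $4$-cycle, every cycle has equally many forward and backward edges. The vertices of such a subgraph therefore have integer heights that increase by one along each edge. After rescaling, and up to a small error, a chain of rods of sizes $d_1,\dots,d_r$ changes the height by $\pm d_1\pm\dots\pm d_r$.

\paragraph{Working modulo a prime.} To realize a choice of signs, we must fold all chains into the square grid without collisions. We make room by inserting long rods between the short ones. We do not force the directions of these long rods. Their sizes are multiples of a prime $M$, so they have no effect on heights modulo $M$. For $M=3$, a chain can then express that its two ends receive different colors. Larger primes let us encode cliques in a narrow strip.

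\section{Preliminary notions}

We write $[n]=\{1,\dots,n\}$, and $\Z_M$ for the integers modulo $M$. Graphs are finite and simple unless we say otherwise, and $N(v)$ is the set of neighbors of $v$. We view $\Z^2$ as the infinite graph in which points at Euclidean distance one are adjacent. The \emph{$w\times m$ grid} has vertices $(i,j)$, where $i\in[w]$ is the row and $j\in[m]$ is the column.

\subsection*{Labelings and their properties}

\begin{definition}
Let $0\le a\le b$ be real numbers. An \emph{$[a,b]$-labeling} of a graph $G$ is a map $p:V(G)\to\mathbb{R}$ such that distinct vertices $u,v$ are adjacent if and only if $a\le|p(u)-p(v)|\le b$. It is \emph{integral} if $a$, $b$ and all labels are integers. A \emph{labeling} is an $[a,b]$-labeling for some $a$ and $b$.
\end{definition}

A labeling restricts to a labeling of every induced subgraph, and it remains a labeling if we translate or negate it. We use the following characterization.

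\begin{theorem}[\cite{ALMS}, Theorem 1]\label{thm:char}
Let $0\le a\le b$ be integers. A graph is the PCG of an unweighted caterpillar with interval $[a+2,b+2]$ if and only if it has an integral $[a,b]$-labeling.
\end{theorem}

Intervals that start below $2$ give no further graphs. So the \cat{}s are exactly the graphs with an integral labeling.

\begin{lemma}\label{lem:np}
A graph is a \cat{} if and only if it has a labeling, and deciding this is in NP.
\end{lemma}

\begin{proof}
Take an $[a,b]$-labeling $p$ of $G$, and multiply $p$, $a$ and $b$ by a large number. Each pair of distinct vertices, named so that $p(u)\le p(v)$, then satisfies one of
\[
0\le p(v)-p(u)\le a-1,\qquad a\le p(v)-p(u)\le b,\qquad b+1\le p(v)-p(u).
\]
Collect the conditions that hold, add $0\le a\le b$, and regard $a$, $b$ and the labels as unknowns. This linear system is feasible and has coefficients in $\{-1,0,1\}$, so it has a rational solution of polynomial bit size. Clearing denominators preserves all the inequalities. We obtain an integral labeling of polynomial bit size, which serves as a certificate.
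\end{proof}

When $a=0$, the graph is an interval graph and has no induced $4$-cycle. The graphs that we construct contain induced $4$-cycles, so only $a>0$ will matter. In this case adjacent vertices have distinct labels. We write $u\to v$ if $uv$ is an edge and $p(u)<p(v)$, and call $u$ the \emph{tail} and $v$ the \emph{head} of this edge. Neighbors of $v$ are \emph{on the same side of $v$} if their labels are all smaller, or all larger, than $p(v)$.

The next lemma collects three local facts. The first and third are forms of the betweenness and neighborhood inclusion lemmas of~\cite{ALMS}.

\begin{lemma}\label{lem:basic}
Let $p$ be an $[a,b]$-labeling with $a>0$. Then the following holds:
\begin{enumerate}
\item\label{it:nest} if $u\to u'$ and $v\to v'$, with $p(u)<p(v)$ and $p(v')<p(u')$, then $u,u',v,v'$ form a $4$-cycle;
\item\label{it:square} if $u\to v\to w$ and $u,w$ are not adjacent, then every common neighbor $c$ of $u$ and $w$ satisfies $u\to c\to w$;
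\item\label{it:three} if three distinct neighbors of a vertex are on the same side of it, then the neighborhood of one of them is contained in the union of the neighborhoods of the other two.
\end{enumerate}
\end{lemma}

\begin{proof}
For Property~\ref{it:nest}, we have $p(u)<p(v)<p(v')<p(u')$. Both $p(v')-p(u)$ and $p(u')-p(v)$ lie between $p(v')-p(v)\ge a$ and $p(u')-p(u)\le b$. Hence $uv'$ and $vu'$ are edges.

For Property~\ref{it:square}, we have $p(w)-p(u)\ge a$, and so $p(w)-p(u)>b$ because $uw$ is not an edge. A point within distance $b$ of both $p(u)$ and $p(w)$ must lie strictly between them.

For Property~\ref{it:three}, name the neighbors so that $p(u_1)\le p(u_2)\le p(u_3)$. Since they are on the same side, $p(u_3)-p(u_1)\le b-a$. Let $z\in N(u_2)$, and assume by symmetry that $u_2\to z$. Then $p(z)-p(u_1)\ge a$ and $p(z)-p(u_3)\le b$. If $z\notin N(u_1)$, then $p(z)-p(u_1)>b$. This gives $p(z)-p(u_3)>a$, so $z\in N(u_3)$.
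\end{proof}

All of our positive instances are labeled through the following fact, which is the grid labeling of~\cite{ALMS} in different coordinates.

\begin{lemma}\label{lem:strip}
Let $a\ge3$ be an integer. Every finite induced subgraph of $\Z^2$ that lies within $a-1$ consecutive horizontal lines has an integral $[a,a+1]$-labeling.
\end{lemma}

\begin{proof}
Put $p(x,y)=ax+(a+1)y$. Suppose that two vertices differ by the vector $(\xi,\zeta)$, so that $|\zeta|\le a-2$. Their labels differ by $a(\xi+\zeta)+\zeta$. Reducing modulo $a$, we see that this equals $a$ exactly when $(\xi,\zeta)=(1,0)$, and equals $a+1$ exactly when $(\xi,\zeta)=(0,1)$.
\end{proof}

\section{Finding rigid structures in labeled graphs}

In this section, $p$ is an arbitrary $[a,b]$-labeling with $a>0$. None of the statements depends on the ratio of $b$ to $a$.

\subsection{Rods}

\begin{lemma}\label{lem:straight}
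Suppose that $p$ labels the subgraph of $\Z^2$ induced by $\{-2,\dots,2\}^2$. Then $p(0,0)$ lies strictly between $p(-1,0)$ and $p(1,0)$.
\end{lemma}

\begin{proof}
Let $o=(0,0)$. Each neighbor $u$ of $o$ is adjacent to the point $2u$, which is adjacent to no other neighbor of $o$. By Lemma~\ref{lem:basic}.\ref{it:three}, there are exactly two neighbors on each side of $o$.

Suppose that $(-1,0)$ and $(1,0)$ are on the same side. After negating $p$ if necessary, we have $(-1,0)\to o$ and $(1,0)\to o$, and therefore $o\to(0,1)$. Lemma~\ref{lem:basic}.\ref{it:square} gives $(-1,1)\to(0,1)$ and $(1,1)\to(0,1)$. Thus $(-1,1)$, $o$ and $(1,1)$ are on the same side of $(0,1)$. But each of these three vertices has a neighbor that is adjacent to neither of the other two, namely $(-2,1)$, $(0,-1)$ and $(2,1)$, respectively. This contradicts Lemma~\ref{lem:basic}.\ref{it:three}.
\end{proof}

\begin{definition}
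For $\ell\ge8$, a \emph{rod of length $\ell$} is the subgraph of $\Z^2$ induced by the \emph{axis} $\{0,\dots,\ell\}\times\{0\}$ together with the \emph{padding} $\{2,\dots,\ell-2\}\times\{-2,-1,1,2\}$. Its \emph{first end} is $(0,0)$ and its \emph{last end} is $(\ell,0)$.
\end{definition}

\begin{lemma}\label{lem:rod}
If $p$ labels a rod of length $\ell$, then the sequence $p(3,0),p(4,0),\dots,p(\ell-3,0)$ is strictly monotone.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:straight} to the $5\times5$ grid centered at $(x,0)$, for each $4\le x\le\ell-4$.
\end{proof}

\subsection{Heights}

By Lemma~\ref{lem:basic}.\ref{it:nest}, a labeling of a graph with no $4$-cycle has no two strictly nested edges, as in a one-queue layout. The next lemma is a version of the known connection between such layouts and leveled planar drawings~\cite{HR,AG}. We give a direct proof of the form that we need.

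\begin{lemma}\label{lem:height}
Suppose that $p$ labels a bipartite graph $J$ with no $4$-cycle. Then there is a function $h:V(J)\to\Z$ such that $h(v)=h(u)+1$ whenever $u\to v$.
\end{lemma}

\begin{proof}
Traverse a cycle $C$ of $J$. For $e\in E(C)$, let $s(e)=1$ if $e$ is traversed from tail to head, and let $s(e)=-1$ otherwise. It suffices to prove that $\tau=\sum_{e\in E(C)}s(e)$ is zero, since $h$ can then be defined by summing signs along paths. In the rest of the proof, all vertices and edges are those of $C$.

The vertices have distinct labels. Indeed, two vertices with the same label would have the same neighbors, of which there are at least two, and this would give a $4$-cycle.

The traversal enters and leaves each vertex $u$ once. Hence the sum of $s(e)$ over the edges with tail $u$ equals the sum of $s(e)$ over the edges with head $u$. Denote this common value by $c(u)$. Let $V_0,V_1$ be the bipartition of $C$. An edge has its tail in $V_0$ exactly when it has its head in $V_1$, and so
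\begin{equation}\label{eq:half}
\sum_{u\in V_0}c(u)=\sum_{u\in V_1}c(u)=\tau/2 .
\end{equation}
For $v\in V_i$, define
\[
\omega(v)=\sum_{u\in V_{1-i},\ p(u)<p(v)}c(u).
\]

We show that $\omega$ is constant. Let $v\to v'$ be an edge with $v\in V_i$, and consider the edges $u\to u'$ with $u\in V_{1-i}$ and $u'\in V_i$. Counting by tails, $\omega(v)$ is the sum of the signs of those edges for which $p(u)<p(v)$. Counting by heads, $\omega(v')$ is the sum of the signs of those for which $p(u')<p(v')$. Here $u\ne v$ and $u'\ne v'$, because they are in different classes. As $J$ has no $4$-cycle, Lemma~\ref{lem:basic}.\ref{it:nest} shows that the two conditions are equivalent. Thus $\omega(v)=\omega(v')$, and $\omega$ is constant on $C$.

At the vertex with the smallest label, $\omega$ equals $0$. At the vertex with the largest label, it equals $\tau/2$ by~\eqref{eq:half}. Hence $\tau=0$.
\end{proof}

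\section{Simulating modular constraints}

\subsection{Grid systems}

Let $M\ge3$ be odd. A \emph{list} is a possibly empty sequence $D=(d_1,\dots,d_q)$ of odd integers from $[2M-1]$, with $q\le M-1$. Let $\Sum(D)\subseteq\Z_M$ be the set of residues of the numbers $\pm d_1\pm\dots\pm d_q$, where the signs are chosen independently. This set is closed under negation.

\begin{definition}
A \emph{grid system} consists of an odd modulus $M\ge3$, a $w\times m$ grid $H$ with $w,m\ge2$, and a list $D_e$ for each edge $e$ of $H$. A \emph{solution} is a map $x:V(H)\to\Z_M$ such that $x(v)-x(u)\in\Sum(D_{uv})$ for every edge $uv$ of $H$.
\end{definition}

The main result of this section turns a grid system into a graph.

\begin{theorem}\label{thm:sim}
Given a grid system, one can construct, in time polynomial in $w$, $m$ and $M$, a connected planar bipartite graph $G$ of maximum degree four such that:
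\begin{enumerate}
\item if $G$ has a labeling, then the system has a solution;
\item if the system has a solution, then $G$ is isomorphic to an induced subgraph of $\Z^2$ and has an integral $[36w,36w+1]$-labeling.
\end{enumerate}
\end{theorem}

\begin{proof}
Set
\[
r=3M,\qquad K=15M^2,\qquad L=200r .
\]
Note that $r$ is odd, $K$ is a multiple of $M$, and $L$ is even. A rod of \emph{size} $d$ is a rod of length $dL$.

For each $v\in V(H)$, create a path with $24$ edges, called the \emph{post} of $v$. Its vertices at distance $0,6,12,18,24$ from one end are denoted $v^0,v^1,v^2,v^3,v^4$.

For each $e\in E(H)$, append copies of $M$ to $D_e$ to obtain a sequence $d_1,\dots,d_r$ of odd integers. The \emph{chain} of $e$ consists of disjoint rods
\[
B_0,\ S_1,\ B_1,\ S_2,\ \dots,\ S_r,\ B_r,
\]
where each \emph{long rod} $B_t$ has size $K$ and each \emph{short rod} $S_t$ has size $d_t$. The last end of each rod is joined to the first end of the next one by a \emph{hinge}, which is a path with six edges and new inner vertices. The chain \emph{starts} at the first end of $B_0$ and \emph{stops} at the last end of $B_r$. These two vertices are identified with vertices of posts, as follows:
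\begin{itemize}
\item if $e$ joins $u=(i,j)$ to $v=(i,j+1)$, its chain starts at $u^1$ and stops at $v^3$;
\item if $e$ joins $u=(i,j)$ to $v=(i+1,j)$, its chain starts at $u^4$ and stops at $v^0$.
\end{itemize}
This completes the construction of $G$; see Figure~\ref{fig:chain}. The graph is connected, has maximum degree four, and has $O(wmM^4)$ vertices. It is bipartite, with all ends of rods in one class, because $L$ and $6$ are even. Every rod is an induced subgraph of $G$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=0.6cm]
\draw (0,-1)--(0,3);
\draw (12.3,-1)--(12.3,3);
\foreach \t in {0,...,4}{
  \fill (0,\t-1) circle (1.5pt) node[left] {$u^{\t}$};
  \fill (12.3,\t-1) circle (1.5pt) node[right] {$v^{\t}$};
}
\draw (3,0)--(3,1) (3.6,1)--(3.6,2) (6.6,2)--(6.6,1)
      (5.7,1)--(5.7,0) (8.7,0)--(8.7,1) (9.3,1)--(9.3,2);
\draw[line width=2.5pt] (0,0)--(3,0) (3,1)--(3.6,1) (3.6,2)--(6.6,2)
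      (6.6,1)--(5.7,1) (5.7,0)--(8.7,0) (8.7,1)--(9.3,1) (9.3,2)--(12.3,2);
\node[below] at (1.5,0) {$B_0$};
\node[above] at (5.1,2) {$B_1$};
\node[below] at (7.2,0) {$B_2$};
\node[above] at (10.8,2) {$B_3$};
\node[left] at (3,1) {$S_1$};
\node[left] at (5.7,1) {$S_2$};
\node[left] at (8.7,1) {$S_3$};
\end{tikzpicture}
\caption{A chain between the posts of $u=(i,j)$ and $v=(i,j+1)$, shown with only three short rods. Rods are thick, and posts and hinges are thin. In this drawing, $S_1$ and $S_3$ point to the right and $S_2$ points to the left.}
\label{fig:chain}
\end{figure}

\begin{claim}\label{cl:sound}
If $G$ has a labeling, then the system has a solution.
\end{claim}

\begin{proof}
Take an $[a,b]$-labeling of $G$. We have $a>0$, since rods contain induced $4$-cycles. Let $J$ be obtained from $G$ by deleting the padding of every rod. Every cycle of $J$ contains the whole axis of some rod, so $J$ has no $4$-cycle. Let $h$ be the function given by Lemma~\ref{lem:height} for $J$.

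Consider a rod of size $d$. By Lemma~\ref{lem:rod}, $h$ changes by $\pm(dL-6)$ along the central part of its axis. It changes by at most $6$ along the six remaining edges. So the change of $h$ between the two ends is within $12$ of $dL$ or of $-dL$.

For an edge $uv$ of $H$, walk from $u^2$ to $v^2$ through its chain. This walk uses $2r+1$ axes, $2r$ hinges, and at most $24$ edges of posts. Therefore
\[
h(v^2)-h(u^2)=L\cdot n(u,v)+\varepsilon(u,v),
\]
where $n(u,v)$ is a signed sum of the sizes of the rods of the chain, and
\[
|\varepsilon(u,v)|\le 12(2r+1)+12r+24<50r=L/4 .
\]
In particular, $n(u,v)$ is the integer nearest to $(h(v^2)-h(u^2))/L$, and so $n(v,u)=-n(u,v)$. Rods of size $K$ or $M$ contribute nothing modulo $M$. Hence the residue of $n(u,v)$ belongs to $\Sum(D_{uv})$.

Now sum around a square of the grid $H$. The differences of $h$ cancel, and the four errors add up to less than $L$ in absolute value. So the four integers $n(u,v)$ add up to zero. Since this holds for every square, there is a map $X:V(H)\to\Z$ with $X(v)-X(u)=n(u,v)$ on every edge. Reducing $X$ modulo $M$ gives a solution.
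\end{proof}

For the other direction, we first lift a solution to the integers. Given a solution $x$ and a vertex $v=(i,j)$, let $\tilde x(v)$ be the unique integer in $\{0,\dots,2M-1\}$ that is congruent to $x(v)$ modulo $M$ and to $i+j$ modulo $2$.

\begin{claim}\label{cl:lift}
Let $uv\in E(H)$, and let $d_1,\dots,d_r$ be the sizes of the short rods of its chain. There are signs $\eta_1,\dots,\eta_r\in\{-1,1\}$ such that $\sum_{t=1}^r\eta_td_t=\tilde x(v)-\tilde x(u)$.
\end{claim}

\begin{proof}
Let $q\le M-1$ be the length of $D_{uv}$. Since $x$ is a solution, we can choose $\eta_1,\dots,\eta_q$ so that
\[
\tilde x(v)-\tilde x(u)-\sum_{t=1}^q\eta_td_t=cM
\]
for some integer $c$. The left side is a sum of $q+1$ odd numbers, each of absolute value less than $2M$. Thus $|c|<2(q+1)\le 2M\le r-q$. Moreover $c\equiv q+1\equiv r-q\pmod 2$, as $M$ and $r$ are odd. So $c$ is a sum of $r-q$ signs, which we assign to the appended copies of $M$.
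\end{proof}

\begin{claim}\label{cl:complete}
If the system has a solution, then $G$ is isomorphic to an induced subgraph of $\Z^2$ that lies within $36w-1$ consecutive horizontal lines.
\end{claim}

\begin{proof}
We first make a coarse drawing in which a rod of size $d$ is a horizontal segment of length $d$, a hinge is a vertical segment of length $1$, and a post is a vertical segment of length $4$. Call the horizontal line at ordinate $\ell$ \emph{lane $\ell$}.

Draw the post of $v=(i,j)$ at abscissa $(i+j)(r+1)K+\tilde x(v)$, with $v^t$ in lane $6i+t$. The chains of the edges within row $i$ of $H$ are drawn in lanes $6i+1,6i+2,6i+3$. The chains of the edges between rows $i$ and $i+1$ are drawn in lanes $6i+4,6i+5,6i+6$. We call each of these triples of lanes a \emph{band}. Distinct bands are disjoint.

Consider the chain from $u=(i,j)$ to $v$. Draw each $B_t$ from left to right, in the bottom lane of the band if $t$ is even and in the top lane if $t$ is odd. Draw $S_t$ in the middle lane, pointing to the right if $\eta_t=1$ and to the left if $\eta_t=-1$, where the signs are those of Claim~\ref{cl:lift}. The chain starts in the bottom lane and, as $r$ is odd, stops in the top lane. Its horizontal displacement is $(r+1)K+\tilde x(v)-\tilde x(u)$. So it stops at the required point of the post of $v$.

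We check that segments meet only where the construction prescribes. Let \emph{zone $s$} consist of the points whose abscissa is at distance less than $K/2$ from $sK$. Put $s_0=(i+j)(r+1)$, which is even. For every $0\le t\le r$,
\[
\Bigl|\tilde x(u)+\sum_{t'=1}^{t}\eta_{t'}d_{t'}\Bigr|<2M+2Mr\le 7M^2<K/2 .
\]
Hence $B_t$ runs from zone $s_0+t$ to zone $s_0+t+1$, while $S_t$ and its two hinges lie in zone $s_0+t$. Distinct chains in one band have distinct values of $j$. It follows that each band has at most one long rod from zone $s$ to zone $s+1$. This rod is in the bottom lane if $s$ is even and in the top lane otherwise. So within one zone, the top and bottom lanes of a band each meet at most one rod. There are now two cases.
\begin{itemize}
\item If $r+1$ does not divide $s$, then zone $s$ contains no post. In each band it contains nothing, or else one short rod, its two hinges, and the ends of the two long rods attached to them. These meet only as prescribed.
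\item If $r+1$ divides $s$, then zone $s$ contains no hinge and no short rod. Its posts belong to distinct rows of $H$, and so they use disjoint sets of lanes. In any lane used by such a post, the only rod that can meet the zone is the one attached to the post in that lane.
\end{itemize}

Now apply the map $(\xi,\ell)\mapsto(L\xi,6\ell)$, replace each segment by the lattice points on it, and add the padding to each rod. This maps the edges of $G$ to edges of $\Z^2$. Two disjoint segments of the coarse drawing have projections at distance at least one on some coordinate axis. After scaling and padding, they are therefore at horizontal distance at least $L$, or at vertical distance at least $6-2-2=2$. They share no vertex and are joined by no edge of $\Z^2$. If two segments meet, they are a rod and a vertical path through one of its ends. The padding stays two columns away from this end, so no additional edge arises here either.

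We have thus found $G$ as an induced subgraph of $\Z^2$. All ordinates lie between $34$ and $36w+26$, which gives the stated number of lines.
\end{proof}

Claim~\ref{cl:sound} is the first assertion of the theorem. The second follows from Claim~\ref{cl:complete} and Lemma~\ref{lem:strip}.

It remains to see that $G$ is planar even when there is no solution. If all lists are replaced by empty ones, then the system has the zero solution, and the resulting graph is planar by Claim~\ref{cl:complete}. The graph $G$ differs from it only in the lengths of some rods. Each rod is attached only by its two ends and has a plane drawing with both ends on the outer face, so these lengths do not affect planarity.
\end{proof}

\subsection{Forbidding differences}

It will be convenient to use a more flexible form of constraint.

\begin{definition}
An \emph{avoidance system} consists of an odd prime $M$, a loopless multigraph $F$, and a residue $s_e\in\Z_M$ for each edge $e$. A \emph{solution} is a map $x:V(F)\to\Z_M$ such that $x(v)-x(u)\notin\{s_e,-s_e\}$ whenever $e$ has ends $u$ and $v$.
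\end{definition}

A \emph{visibility drawing} of $F$ in a grid represents the vertices by pairwise disjoint paths, each contained in a row. Each edge is represented by a path contained in a column, which joins the paths of its two ends and has no inner vertex on the path of any vertex of $F$. The paths of two distinct edges share no edge and no inner vertex.

\begin{lemma}\label{lem:avoid}
Given an avoidance system with modulus $M$ and a visibility drawing in the $w\times m$ grid, where $w,m\ge2$, one can construct a grid system with the same modulus on the same grid that has a solution if and only if the avoidance system has one. This takes time polynomial in $w$, $m$ and $M$.
\end{lemma}

\begin{proof}
We first show that each of the sets $\{0\}$, $\Z_M$ and $\Z_M\setminus\{s,-s\}$ has the form $\Sum(D)$.
\begin{itemize}
\item The empty list gives $\{0\}$.
\item The signed sums of $M-1$ ones are the even integers from $-(M-1)$ to $M-1$. They represent each residue exactly once, so this list gives $\Z_M$.
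\item The signed sums of $M-2$ ones are the odd integers from $-(M-2)$ to $M-2$. This list gives $\Z_M\setminus\{0\}$.
\item For $s\ne0$, take $M-3$ copies of the odd representative of $s$ in $[2M-1]$. We obtain the residues $sj$, with $j$ even and $|j|\le M-3$. These values of $j$ represent all residues except $1$ and $-1$. As $M$ is prime, the list gives $\Z_M\setminus\{s,-s\}$.
\end{itemize}
On the path of each edge $e$ of $F$, assign the set $\Z_M\setminus\{s_e,-s_e\}$ to one grid edge and $\{0\}$ to the others. Assign $\{0\}$ to all grid edges on the paths of vertices, and $\Z_M$ to all remaining grid edges.

A solution of this grid system is constant on the path of each vertex, and these constants solve the avoidance system. Conversely, take a solution of the avoidance system and give its values to the paths of the vertices. Extend these values along the grid edges that carry $\{0\}$, and give arbitrary values to the unused grid vertices. This solves the grid system.
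\end{proof}

\section{Putting it all together}

Both hardness results now follow by choosing a suitable avoidance system.

\begin{theorem}\label{thm:np}
Recognizing \cat{} is NP-complete. Moreover, given a connected planar bipartite graph $G$ of maximum degree four, it is NP-hard to distinguish the case where $G$ is isomorphic to an induced subgraph of $\Z^2$ from the case where $G$ is not a \cat{}.
\end{theorem}

\begin{proof}
Membership in NP is Lemma~\ref{lem:np}. Deciding whether a planar graph $F$ is $3$-colorable is NP-complete~\cite{GJS}. Every planar graph has a visibility drawing in a grid of polynomial size, and one can be computed in polynomial time~\cite{RT,TT}. Take $M=3$ and $s_e=0$ for every edge of $F$. The solutions of this avoidance system are exactly the proper $3$-colorings of $F$.

Apply Lemma~\ref{lem:avoid} and then Theorem~\ref{thm:sim} to obtain $G$. If $F$ is $3$-colorable, then $G$ is isomorphic to an induced subgraph of $\Z^2$ and is a \cat{}. Otherwise $G$ has no labeling, and so it is not a \cat{}.
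\end{proof}

For a prescribed interval, we need a system that can be drawn with few rows.

\begin{theorem}\label{thm:w1}
Given an $n$-vertex connected planar bipartite graph $G$ of maximum degree four and an integer $b$, it is W[1]-hard in the parameter $b$ to distinguish the case where $G$ has an integral $[b-1,b]$-labeling from the case where $G$ has no labeling. Unless ETH fails, this cannot be done in time $f(b)n^{o(b)}$ for any computable function $f$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Clique}. The input is a graph $\Gamma$ on vertex set $[N]$, partitioned into $k\ge2$ non-empty classes $U_1,\dots,U_k$. The question is whether $\Gamma$ has a clique with one vertex in each class. This problem is W[1]-hard in the parameter $k$, and under ETH it has no $f(k)N^{o(k)}$-time algorithm~\cite{CHKX,Cygan}.

We encode the vertices by a Sidon set, using the usual quadratic construction. Put
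\[
Z=3N^3,\qquad \sigma(v)=Z+2Nv^2+v\quad\text{for }v\in[N].
\]
The numbers $\sigma(v)$ are distinct and satisfy $Z<\sigma(v)\le2Z$. The sum $\sigma(u)+\sigma(v)$ determines $u+v\in\{2,\dots,2N\}$ by reduction modulo $2N$. It then determines $u^2+v^2$, and hence the unordered pair $\{u,v\}$. Choose a prime $M$ with $8Z<M\le16Z$. Integers of absolute value at most $4Z$ are distinct modulo $M$.

For a set $A$ of integers, to \emph{link} two vertices $y,y'$ \emph{by $A$} means to add one edge $e$ between them, with $s_e=s$, for each residue $s$ that is not represented in $A\cup(-A)$. These edges express exactly that $x(y')-x(y)$ is represented in $A\cup(-A)$.

We build an avoidance system while maintaining \emph{current} vertices $y_0,\dots,y_k$ and a permutation $\pi$ of $[k]$. Initially $\pi$ is the identity, and we link $y_{i-1}$ and $y_i$ by $\sigma(U_i)$ for each $i\in[k]$. We then reverse $\pi$ by $\binom k2$ swaps of adjacent entries, so that every two entries are swapped once. To swap $\alpha=\pi(i)$ and $\beta=\pi(i+1)$, we proceed as follows.
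\begin{enumerate}
\item Link $y_{i-1}$ and $y_{i+1}$ by $\{\sigma(u)+\sigma(v): u\in U_\alpha,\ v\in U_\beta,\ uv\in E(\Gamma)\}$.
\item Create a vertex $y_i'$. Link $y_{i-1}$ and $y_i'$ by $\sigma(U_\beta)$, and link $y_i'$ and $y_{i+1}$ by $\sigma(U_\alpha)$.
\item Make $y_i'$ current in place of $y_i$, and exchange the two entries of $\pi$.
\end{enumerate}

This multigraph has a visibility drawing with $k+1$ rows. Give each edge its own column, in the order of creation, and draw the successive versions of $y_i$ in row $i+1$. At a swap, end the path of the old $y_i$ before the columns of Step~1, and begin the path of $y_i'$ after them. The edges of Step~1 pass through this gap, and all other edges join consecutive rows.

Suppose that $v_1,\dots,v_k$ is a clique with $v_\alpha\in U_\alpha$. Give each current vertex $y_i$ the value $\sum_{j\le i}\sigma(v_{\pi(j)})$. A swap changes only the value at the position whose vertex is replaced. So this assignment is well defined, and it satisfies all links.

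Conversely, let $x$ be a solution. The initial links determine vertices $v_\alpha\in U_\alpha$ such that
\begin{equation}\label{eq:inv}
x(y_i)-x(y_{i-1})\equiv\pm\sigma(v_{\pi(i)})\pmod M\qquad\text{for each }i\in[k].
\end{equation}
Assume that~\eqref{eq:inv} holds before the swap of $\alpha$ and $\beta$. We can compute $x(y_{i+1})-x(y_{i-1})$ through $y_i$, directly, or through $y_i'$. This gives
\[
\pm\sigma(v_\alpha)\pm\sigma(v_\beta)\ \equiv\ \pm\bigl(\sigma(u)+\sigma(v)\bigr)\ \equiv\ \pm\sigma(v_\beta')\pm\sigma(v_\alpha')\pmod M
\]
for some choice of signs and some $u,v_\alpha'\in U_\alpha$ and $v,v_\beta'\in U_\beta$ with $uv\in E(\Gamma)$. All three expressions have absolute value at most $4Z$, so they are equal as integers. The middle one has absolute value greater than $2Z$. Hence the two signs agree in the first expression, and also in the third. Since sums determine pairs, we get $v_\alpha=u=v_\alpha'$ and $v_\beta=v=v_\beta'$. So $v_\alpha v_\beta\in E(\Gamma)$, and~\eqref{eq:inv} holds after the swap. Every pair of classes is swapped, and thus $v_1,\dots,v_k$ is a clique.

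Apply Lemma~\ref{lem:avoid} and Theorem~\ref{thm:sim} with $w=k+1$, and put $b=36(k+1)+1$. The construction takes time $N^{O(1)}$, with an exponent independent of $k$. If $\Gamma$ has the required clique, then $G$ has an integral $[b-1,b]$-labeling. Otherwise $G$ has no labeling. As $b=O(k)$, both assertions follow.
\end{proof}

To see that the exponent in Theorem~\ref{thm:w1} has the right order, we record an explicit upper bound. Polynomial time for a fixed interval is due to~\cite{ALMS}, and the method below is that of Saxe's bandwidth algorithm~\cite{Saxe80}.

\begin{proposition}\label{prop:xp}
Given integers $0\le a\le b$ with $b\ge1$, one can decide in time $2^{O(b^2)}n^{b+O(1)}$ whether an $n$-vertex graph has an integral $[a,b]$-labeling.
\end{proposition}

\begin{proof}
Components can be labeled far apart, so we may assume that the graph $G$ is connected. Call two vertices \emph{twins} if they have the same open neighborhood (when $a>0$) or the same closed neighborhood (when $a=0$). A vertex can always receive the label of its twin, so we delete twins one at a time until none remain. Every labeling is now injective, and we reject if some degree exceeds $2b$.

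We slide a window of $b+1$ integer positions along the line. A state records the vertex, if any, at each position of the window, and the set $P$ of vertices that have left the window. In a transition, the leftmost position is dropped. If it holds a vertex, we require all neighbors of that vertex to be in $P$ or in the window, and we add it to $P$. A new position is then appended, either empty or holding an unused vertex, and the labeling condition is checked for the pairs in the new window.

Injective integral labelings correspond to sequences of transitions from the empty window with $P=\emptyset$ to the empty window with $P=V(G)$. In a reachable state whose window holds the set $W$, the set $P$ is a union of components of $G-W$. There are at most $2b(b+1)$ such components. So at most $(n+1)^{b+1}2^{2b(b+1)}$ states are reachable, and we search them all.
\end{proof}

\section{Conclusion}

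We have determined the complexity of recognizing \cat{}, both when the interval is free and when it is a parameter. Some restricted cases remain open.

\begin{itemize}
\item Can one decide in polynomial time whether a tree is a \cat{}? All constraints in our reduction come from cycles, so a hardness proof for trees would need a different mechanism.

\item Is the problem NP-complete on graphs of maximum degree three? Vertices of degree four occur only inside our rods, but Lemma~\ref{lem:straight} relies on them.

\item What is the complexity when the labels are real and the ratio $b/a>1$ is a fixed constant? In the labelings that we construct, this ratio tends to one as the number of rows grows.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ALMS}
C.~Antony, M.~Lafond, A.~Monti and B.~Sinaimeri.
Pairwise compatibility graphs of unweighted caterpillars.
arXiv:2610.14681, 2026.

\bibitem{AG}
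C.~Auer and A.~Glei{\ss}ner.
Characterizations of deque and queue graphs.
In \emph{Graph-Theoretic Concepts in Computer Science (WG)}, 2011.

\bibitem{CS}
T.~Calamoneri and B.~Sinaimeri.
Pairwise compatibility graphs: a survey.
\emph{SIAM Review}, 58:445--460, 2016.

\bibitem{CHKX}
J.~Chen, X.~Huang, I.~A.~Kanj and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{Journal of Computer and System Sciences}, 72:1346--1367, 2006.

\bibitem{Cygan}
M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DLN}
M.~Dupr\'e la Tour, M.~Lafond and N.~Ndiaye.
Recognizing leaf powers and pairwise compatibility graphs is NP-complete.
In \emph{ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2026.

\bibitem{GJS}
M.~R.~Garey, D.~S.~Johnson and L.~Stockmeyer.
Some simplified NP-complete graph problems.
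\emph{Theoretical Computer Science}, 1:237--267, 1976.

\bibitem{HR}
L.~S.~Heath and A.~L.~Rosenberg.
Laying out graphs using queues.
\emph{SIAM Journal on Computing}, 21:927--958, 1992.

\bibitem{KMP}
P.~Kearney, J.~I.~Munro and D.~Phillips.
Efficient generation of uniform samples from phylogenetic trees.
In \emph{Algorithms in Bioinformatics (WABI)}, 2003.

\bibitem{KOOU}
Y.~Kobayashi, Y.~Okamoto, Y.~Otachi and Y.~Uno.
Linear-time recognition of double-threshold graphs.
\emph{Algorithmica}, 84, 2022.

\bibitem{LM}
L.~Lichev and T.~Mihaylov.
Annulus graphs in $\mathbb{R}^d$.
\emph{Discrete \& Computational Geometry}, 2024.

\bibitem{RT}
P.~Rosenstiehl and R.~E.~Tarjan.
Rectilinear planar layouts and bipolar orientations of planar graphs.
\emph{Discrete \& Computational Geometry}, 1:343--353, 1986.

\bibitem{Saxe79}
J.~B.~Saxe.
Embeddability of weighted graphs in $k$-space is strongly NP-hard.
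In \emph{17th Allerton Conference on Communication, Control and Computing}, 1979.

\bibitem{Saxe80}
J.~B.~Saxe.
Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 1:363--369, 1980.

\bibitem{TT}
R.~Tamassia and I.~G.~Tollis.
A unified approach to visibility representations of planar graphs.
\emph{Discrete \& Computational Geometry}, 1:321--341, 1986.

\bibitem{XN}
M.~Xiao and H.~Nagamochi.
Characterizing star-PCGs.
\emph{Algorithmica}, 82, 2020.

\end{thebibliography}

\end{document}
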